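\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathbb K}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M_\delta}
\newcommand{\cX}{\mathcal X}
\newcommand{\GI}{\Gamma_{\mathcal I}}
\newcommand{\GE}{\Gamma_{\mathcal E}}
\newcommand{\GU}{\Gamma_{\mathcal U}}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
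\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\ey}{\hat{\mathbf e}_y}
\newcommand{\OM}{\Omega_M^\ve}
\newcommand{\OMT}{\Omega_{M,T}^\ve}
\newcommand{\ts}{\overset{2}{\rightharpoonup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Homogenization of a viscoelastic cell wall model]{A direct proof of homogenization for a viscoelastic model of plant cell walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A plant cell wall can be modelled as a periodic array of elastic microfibrils in a Kelvin--Voigt matrix whose moduli are controlled by stress-dependent chemical reactions. Ptashnyk and Seguin derived macroscopic equations with memory for this model by adding an inertial term and taking two successive limits. We give a short, self-contained proof of their theorem that needs no perturbation. Once the microfibrils are eliminated, the degenerate viscoelastic system is an ordinary differential equation with uniformly bounded operators. The coupled problem is then solved by a contraction that is uniform in the period, so only two linear problems have to be homogenized. The whole family of microscopic solutions converges.
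\end{abstract}

\maketitle

{\small\noindent{\it AMS subject classifications:} 35B27, 35Q92, 74Q10, 74D05.

\noindent{\it Key words:} Homogenization; two-scale convergence; degenerate viscoelasticity; memory; plant cell walls.}

\section*{Introduction}

The wall of a plant cell carries the turgor pressure by means of stiff cellulose microfibrils and a softer matrix that surrounds them. Calcium-pectin cross-links stiffen the matrix, and mechanical stress in turn breaks these links. Ptashnyk and Seguin modelled this feedback first for an elastic matrix \cite{PS16} and then for a viscoelastic one \cite{PS}. The second model couples quasistatic viscoelasticity to four reaction-diffusion equations and one ordinary differential equation. Its viscosity depends on time through the chemistry and vanishes in the microfibrils.

The main theorem of \cite{PS}, Theorem 2.2 there, identifies the limit of the model as the period $\ve$ of the microstructure tends to zero. Its proof adds an inertial term $\vartheta\partial_t^2\bu^\ve$, homogenizes for fixed $\vartheta$, and then lets $\vartheta\to0$. This requires translation estimates for the strain, the chemical densities and three families of cell solutions. The Alikakos iteration and the limit in the chemical equations are taken from \cite{PS16}.

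The proof given here rests on two observations. First, each microfibril is in elastic equilibrium at every instant, so its strain is determined by the matrix strain and the load, through a relation that does not change in time. On equilibrated strains the viscous form is coercive, uniformly in $\ve$. This bounds $\partial_t\bu^\ve$ in the whole wall and makes the inertial term unnecessary. The same lemma solves the limit problem and the cell problems. Second, one barrier function shows that the Picard iteration for the coupled system converges at a rate independent of $\ve$. We can therefore pass to the limit in each iterate separately, and each iterate solves uncoupled linear problems. No translation estimate, Alikakos iteration or compactness of cell solutions is needed, and no result of \cite{PS16,PS} is used.

Memory terms in Kelvin--Voigt composites go back to \cite{SP,FS}. Elastic-viscoelastic composites were treated in \cite{EMS} and time-dependent coefficients in \cite{AKPS}. Among recent works, \cite{EM} homogenizes elastic fibres in a poro-viscoelastic gel with time-independent moduli, using Rothe's method and unfolding, and \cite{P26} extends \cite{PS16} to locally periodic elastic tissues. Our tools are classical. Splitting off the kernel of the operator in front of a time derivative is standard for degenerate evolution equations \cite{Sh}; see \cite{PTWW} for the well-posedness of non-autonomous Kelvin--Voigt models. The extension operator follows \cite{CSJP,OSY}, the barrier is estimated by Stampacchia's truncation \cite{St}, and the weighted norms are Bielecki's \cite{Bi}. Limits are taken term by term in a series for the solution in \cite{W}, and contractions uniform in $\ve$ appear for example in \cite{R}. The cell problems and the form of the corrector are those of \cite{PS}.

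Section~\ref{s:model} recalls the model and Section~\ref{s:main} states the results. The uniform contraction is constructed in Section~\ref{s:exist}, and the limit is taken in Section~\ref{s:hom}.

\section{Microscopic model for a viscoelastic cell wall}\label{s:model}

Let $\Omega=(0,a_1)\times(0,a_2)\times(0,a_3)$. Its faces $\{x_1=0\}$ and $\{x_1=a_1\}$ are $\GI$ and $\GE$, their union is $\Sigma$, and $\GU$ consists of the faces $\{x_2=0\}$ and $\{x_2=a_2\}$. Let $\hat Y=(0,1)^2$ and let $\hat Y_F\Subset\hat Y$ be a Lipschitz domain such that $\hat Y_M=\hat Y\setminus\overline{\hat Y_F}$ is connected. We put $\theta_M=|\hat Y_M|$ and $\hat x=(x_1,x_2)$. For $0<\ve\le a_3$ the microfibrils $\Omega_F^\ve$ are the union of the cylinders $\ve(\hat Y_F+k)\times(0,a_3)$ over those $k\in\mathbb Z^2$ with $\ve(\hat Y+k)\subset(0,a_1)\times(0,a_2)$. The matrix is $\OM=\Omega\setminus\overline{\Omega_F^\ve}$.

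A subscript $T$ denotes the product with $(0,T)$, $\la\cdot,\cdot\ra_X$ is the scalar product of $L^2(X)$, $\Sym$ is the space of symmetric $3\times3$ matrices, and $\be$ is the symmetric gradient. The spaces $\cV(\OM)$ and $\cV(\Omega)$ consist of the $H^1$ functions that are $a_3$-periodic in $x_3$, and
\[
\cW=\Big\{\bu\in\cV(\Omega)^3:\ \int_\Omega\bu\,dx=0,\ \int_\Omega(\partial_1u_2-\partial_2u_1)\,dx=0\Big\}.
\]
The constraints remove exactly the $x_3$-periodic rigid motions. By Korn's inequality $\|\be(\bu)\|_{L^2(\Omega)}$ is equivalent to the $H^1$ norm on $\cW$.

With $\chi$ the indicator function of $\hat Y_M$, the elasticity and viscosity tensors are
\begin{equation}\label{tensors}
\E(b)=\chi\,\E_M(b)+(1-\chi)\,\E_F,\qquad \V(b)=\chi\,\V_M(b).
\end{equation}
We write $\E^\ve$, $\V^\ve$ when $\chi$ is replaced by the indicator function $\chi^\ve$ of $\OM$. The displacement $\bu^\ve$, with initial value $\bu_0$, satisfies
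\begin{equation}\label{mech}
\begin{gathered}
\dv\sigma^\ve=0\ \text{ in }\Omega_T,\qquad \sigma^\ve=\E^\ve(b^\ve)\be(\bu^\ve)+\V^\ve(b^\ve)\partial_t\be(\bu^\ve),\\
\sigma^\ve\bnu=-p_{\mathcal I}\bnu\ \text{ on }\GI,\qquad \sigma^\ve\bnu=\mathbf f\ \text{ on }\GE\cup\GU .
\end{gathered}
\end{equation}
Here $b^\ve$ is the density of cross-links. We collect the densities $\bp$ of esterified pectin and enzyme, and $\bn$ of de-esterified pectin and calcium, in $\bc=(\bp,\bn)\in\R^4$. The reaction terms and fluxes of \cite{PS} become
\[
F(\bc,b,N)=\big(-\mathbf F_p(\bp),\ \mathbf F_n(\bp,\bn)+\mathbf R_n(\bn,b,N)\big),\qquad
J(\bc,N)=\begin{cases}(\mathbf J_p(\bp),\,N\mathbf G(\bn))&\text{on }\GI,\\ (-\gamma_p\bp,\,\mathbf J_n(\bn))&\text{on }\GE,\end{cases}
\]
and the chemical equations read, for $j=1,\dots,4$,
\begin{equation}\label{chem}
\begin{aligned}
&\partial_tc_j^\ve=\dv(D_j\nabla c_j^\ve)+F_j(\bc^\ve,b^\ve,N^\ve),\qquad \partial_tb^\ve=R_b(\bn^\ve,b^\ve,N^\ve)&&\text{in }\OMT,\\
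&D_j\nabla c_j^\ve\cdot\bnu=J_j(\bc^\ve,N^\ve)&&\text{on }\Sigma_T,\\
&\bc^\ve(0)=\bc_0,\qquad b^\ve(0)=b_0&&\text{in }\OM.
\end{aligned}
\end{equation}
There is no flux through $\GU$ or into the microfibrils, and $\bu^\ve,\bc^\ve$ are periodic in $x_3$. For a fixed $\delta>0$, the stress enters the chemistry through
\begin{equation}\label{N}
N^\ve=\cM\big(\E^\ve(b^\ve)\be(\bu^\ve)\big),\qquad
\cM(\tau)(x)=\Big(\frac1{|B_\delta(x)\cap\Omega|}\int_{B_\delta(x)\cap\Omega}\operatorname{tr}\tau\,d\tilde x\Big)^+ .
\end{equation}
Since $|B_\delta(x)\cap\Omega|$ is bounded below, $\cM$ is Lipschitz from $L^2(\Omega;\Sym)$ to $C(\overline\Omega)$. It takes weakly convergent sequences to pointwise convergent ones.

\begin{assumption}\label{ass}
All arguments $c_j,b,N$ below range over $[0,\infty)$.
\begin{itemize}
\item[1.] The matrices $D_j$ are symmetric and positive definite.
\item[2.] $F$, $J$, $R_b$, $\E_M$ and $\V_M$ are Lipschitz on bounded sets.
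\item[3.] $F_j,J_j\ge0$ when $c_j=0$, and $R_b\ge0$ when $b=0$.
\item[4.] For some $\beta>0$ and some positive nondecreasing function $K$,
\begin{gather*}
-K(|\bc|+b)(1+N)\le R_b\le\beta,\qquad F_1,J_1\le\beta(1+c_1),\qquad F_2,J_2\le K(c_1)(1+c_2),\\
F_j,J_j\le K(c_1+c_2+b+N)(1+c_3+c_4)\quad\text{for }j=3,4.
\end{gather*}
\item[5.] $\E_F$, $\E_M(b)$ and $\V_M(b)$ are symmetric operators on $\Sym$, bounded below by a constant $\omega>0$.
\item[6.] $\bc_0\in L^\infty(\Omega)^4$ and $b_0\in L^\infty(\Omega)$ are nonnegative, $\bu_0\in\cW$, $p_{\mathcal I}\in H^1(0,T;L^2(\GI))$, and $\mathbf f\in H^1(0,T;L^2(\GE\cup\GU))^3$.
\end{itemize}
\end{assumption}

These conditions follow from \cite[Assumption 1]{PS}. In particular, items 3 and 4 are what we retain of the sign and growth conditions in items 2--7 there. The hypothesis $b_0\in H^1(\Omega)$ is not needed. We write $\ell(t)\bpsi=\la\mathbf f(t),\bpsi\ra_{\GE\cup\GU}-\la p_{\mathcal I}(t)\bnu,\bpsi\ra_{\GI}$ for the load.

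\begin{definition}\label{def}
A weak solution of \eqref{mech}--\eqref{N} is a triple $(\bc^\ve,b^\ve,\bu^\ve)$ with the following properties. The densities $c_j^\ve\in L^2(0,T;\cV(\OM))\cap H^1(0,T;\cV(\OM)')$ and $b^\ve\in H^1(0,T;L^2(\OM))$ are nonnegative and bounded and take their initial values. The equation for $b^\ve$ holds a.e. The displacement $\bu^\ve\in L^2(0,T;\cW)$ has $\chi^\ve\be(\bu^\ve)\in H^1(0,T;L^2(\Omega))$, with initial value $\chi^\ve\be(\bu_0)$. For a.e.\ $t$, all $\varphi\in\cV(\OM)$ and all $\bpsi\in\cW$,
\begin{align}
\la\partial_tc_j^\ve,\varphi\ra+\la D_j\nabla c_j^\ve,\nabla\varphi\ra_{\OM}&=\la F_j(\bc^\ve,b^\ve,N^\ve),\varphi\ra_{\OM}+\la J_j(\bc^\ve,N^\ve),\varphi\ra_\Sigma,\notag\\
\la\sigma^\ve,\be(\bpsi)\ra_\Omega&=\ell(t)\bpsi.\label{weakmech}
\end{align}
\end{definition}

\noindent{\bf Remark.} No bound uniform in $\ve$ is assumed here, and the solutions considered in \cite{PS} all belong to this class. There the condition $\bu^\ve(0)=\bu_0$ is imposed in the microfibrils as well. This can be met exactly when $\bu_0$ is in equilibrium in the microfibrils, see \eqref{split}. Prescribing only the matrix strain covers that case and allows every $\bu_0\in\cW$.

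\section{Main results}\label{s:main}

We begin with well-posedness, which comes from the same construction as the convergence. Throughout, constants may depend on the data, $T$ and $\delta$, but never on $\ve$.

\begin{theorem}\label{t:exist}
Under Assumption~\ref{ass}, problem \eqref{mech}--\eqref{N} has exactly one weak solution, and
\[
\|(\bc^\ve,b^\ve,\partial_tb^\ve)\|_{L^\infty(\OMT)}+\|\nabla\bc^\ve\|_{L^2(\OMT)}+\|\bu^\ve\|_{H^1(0,T;\cW)}\le C .
\]
\end{theorem}

Next we recall the effective coefficients. Let $\hat\nabla_y=(\partial_{y_1},\partial_{y_2},0)$, with associated symmetric gradient $\ey$. Fix $x$ and write $b(t)=b(t,x)$. For $A\in\Sym$, the $\hat Y$-periodic vector fields $\bw^A(t)$, $\bet^A(t)$ and $\bv^A(t,s)$, the last defined for $t+s\le T$, solve the unit cell problems
\begin{equation}\label{cells}
\begin{aligned}
\big\la\E(b(t))(A+\ey(\bw^A))+\V(b(t))\partial_t\ey(\bw^A),\,\ey(\bpsi)\big\ra_{\hat Y}&=0,&\quad \bw^A(0)&=0,\\
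\big\la\V_M(b(t))(A+\ey(\bet^A)),\,\ey(\bpsi)\big\ra_{\hat Y_M}&=0,\\
\big\la\E(b(t+s))\ey(\bv^A)+\V(b(t+s))\partial_t\ey(\bv^A),\,\ey(\bpsi)\big\ra_{\hat Y}&=0,& \bv^A(0,s)&=\bet^A(s)-\bw^A(s),
\end{aligned}
\end{equation}
for all $\bpsi\in H^1_{\rm per}(\hat Y)^3$. The field $\bet^A$ lives on $\hat Y_M$. The initial conditions again refer to the strains in $\hat Y_M$, so it does not matter how $\bet^A$ is extended. Set
\begin{equation}\label{coeffs}
\begin{aligned}
\widetilde\E_{\rm hom}A&=\int_{\hat Y}\E(b(t))(A+\ey(\bw^A))\,dy,&
\E_{\rm hom}A&=\widetilde\E_{\rm hom}A+\int_{\hat Y}\V(b(t))\partial_t\ey(\bw^A)\,dy,\\
\widetilde\K(t,s)A&=\int_{\hat Y}\E(b(t+s))\ey(\bv^A)\,dy,&
\K(t,s)A&=\widetilde\K(t,s)A+\int_{\hat Y}\V(b(t+s))\partial_t\ey(\bv^A)\,dy,\\
\V_{\rm hom}A&=\int_{\hat Y_M}\V_M(b(t))(A+\ey(\bet^A))\,dy.
\end{aligned}
\end{equation}
When $A$ is the symmetrized product of the $i$th and $j$th basis vectors, the cell solutions are the fields $\bw^{ij},\boldsymbol\chi_{\V}^{ij},\bv^{ij}$ of \cite{PS}, and the $(k,l)$ entries in \eqref{coeffs} are the components indexed there by $ijkl$.

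For $\xi\in\R^3$ let $\rho_j^\xi\in H^1_{\rm per}(\hat Y_M)$ satisfy $\la D_j(\xi+\hat\nabla_y\rho_j^\xi),\hat\nabla_y\varphi\ra_{\hat Y_M}=0$ for all $\varphi\in H^1_{\rm per}(\hat Y_M)$, and put
\[
\cD_j\xi=\theta_M^{-1}\int_{\hat Y_M}D_j(\xi+\hat\nabla_y\rho_j^\xi)\,dy .
\]
Then $\theta_M\cD_j\xi\cdot\xi'=\la D_j(\xi+\hat\nabla_y\rho_j^\xi),\xi'+\hat\nabla_y\rho_j^{\xi'}\ra_{\hat Y_M}$, so $\cD_j$ is symmetric. It is positive definite, since $\xi+\hat\nabla_y\rho_j^\xi=0$ on the connected set $\hat Y_M$ forces $\xi=0$ by periodicity.

The macroscopic equations are
\begin{equation}\label{macrochem}
\begin{aligned}
&\partial_tc_j=\dv(\cD_j\nabla c_j)+F_j(\bc,b,N),\qquad\partial_tb=R_b(\bn,b,N)&&\text{in }\Omega_T,\\
&\cD_j\nabla c_j\cdot\bnu=\theta_M^{-1}J_j(\bc,N)&&\text{on }\Sigma_T,\\
&\bc(0)=\bc_0,\qquad b(0)=b_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
with no flux through $\GU$, together with
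\begin{equation}\label{macromech}
\begin{gathered}
\dv\sigma=0\ \text{ in }\Omega_T,\qquad\sigma=\E_{\rm hom}\be(\bu)+\V_{\rm hom}\partial_t\be(\bu)+\int_0^t\K(t-s,s)\partial_s\be(\bu)\,ds,\\
\sigma\bnu=-p_{\mathcal I}\bnu\ \text{ on }\GI,\qquad\sigma\bnu=\mathbf f\ \text{ on }\GE\cup\GU,\qquad\bu(0)=\bu_0,
\end{gathered}
\end{equation}
periodicity of $\bc$ and $\bu$ in $x_3$, and
\begin{equation}\label{macroN}
N=\cM(\widetilde\sigma),\qquad\widetilde\sigma=\widetilde\E_{\rm hom}\be(\bu)+\int_0^t\widetilde\K(t-s,s)\partial_s\be(\bu)\,ds .
\end{equation}
Weak solutions are understood as in Definition~\ref{def}, now on $\Omega$ and with $\bu\in H^1(0,T;\cW)$. In the following statement $P^\ve$ is the extension operator of Lemma~\ref{l:ext}.

\begin{theorem}\label{t:main}
Under Assumption~\ref{ass}, problem \eqref{macrochem}--\eqref{macroN} has exactly one weak solution $(\bc,b,\bu)$. As $\ve\to0$, the weak solutions of \eqref{mech}--\eqref{N} satisfy
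\begin{gather*}
P^\ve\bc^\ve\to\bc\quad\text{weakly in }L^2(0,T;H^1(\Omega))\text{ and strongly in }L^2(\Omega_T)\text{ and }L^2(\Sigma_T),\\
\sup_{t\le T}\|b^\ve(t)-b(t)\|_{L^2(\OM)}\to0,\qquad\bu^\ve\rightharpoonup\bu\quad\text{weakly in }H^1(0,T;\cW),
\end{gather*}
and $N^\ve\to N$ pointwise and boundedly on $[0,T]\times\overline\Omega$.
\end{theorem}

\section{Existence and uniqueness for the microscopic problem. A priori estimates}\label{s:exist}

We first fix an extension into the microfibrils. Stein's operator $P_0$ for the Lipschitz domain $\hat Y_M$ extends functions to $\hat Y$ and is bounded in $L^q$ and in $W^{1,q}$ for every $1\le q\le\infty$ \cite[Ch.~VI, Thm.~5]{Stein}. Let $\Pi$ be the $L^2(\hat Y_M)$ projection onto affine functions. Then $P=\Pi+P_0(I-\Pi)$ has the same properties and reproduces affine functions. Let $P^\ve$ act as the rescaled $P$ in each cell that contains a microfibril, for each fixed $x_3$. It preserves periodicity in $x_3$.

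\begin{lemma}\label{l:ext}
For $q=1,2$ and all functions for which the right-hand sides are finite,
\begin{gather}
\|P^\ve v\|_{W^{1,q}(\Omega)}+\|v\|_{L^q(\Sigma)}\le C\|v\|_{W^{1,q}(\OM)},\qquad\|v\|_{L^6(\OM)}\le C\|v\|_{H^1(\OM)}.\label{sob}
\end{gather}
For $\bu\in H^1(\OM)^3$, $A\in\Sym$ and $\bpsi\in H^1_{\rm per}(\hat Y_M)^3$,
\begin{align}
\|\be(P^\ve\bu)\|_{L^2(\Omega)}&\le C\|\be(\bu)\|_{L^2(\OM)},\label{korn}\\
|A|\le\|A+\ey(P\bpsi)\|_{L^2(\hat Y)}&\le C\|A+\ey(\bpsi)\|_{L^2(\hat Y_M)}.\label{korncell}
\end{align}
\end{lemma}

\begin{proof}
Since $P$ reproduces constants, Poincar\'e's inequality gives $\|\hat\nabla_yPv\|_{L^q(\hat Y)}\le C\|\hat\nabla_yv\|_{L^q(\hat Y_M)}$. This bound and the $L^q$ bound are invariant under scaling, and $P^\ve$ commutes with $\partial_3$. Hence $P^\ve$ is uniformly bounded in $W^{1,q}$. The trace and Sobolev inequalities on $\Omega$ give the rest of \eqref{sob}.

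Likewise, $P$ is bounded from $H^1(Q_M)$ to $H^1(Q)$, where $Q_M=\hat Y_M\times(0,1)$ and $Q=(0,1)^3$, and it reproduces every rigid motion $\mathbf r$. Korn's inequality on $Q_M$ gives
\[
\|\be(P\bu)\|_{L^2(Q)}\le C\inf_{\mathbf r}\|\bu-\mathbf r\|_{H^1(Q_M)}\le C\|\be(\bu)\|_{L^2(Q_M)}.
\]
To obtain \eqref{korn}, rescale and sum, covering $(0,a_3)$ by subintervals of length $\ve$ with overlap at most two. To obtain \eqref{korncell}, take $\bu(y)=Ay+\bpsi(y_1,y_2)$ and note that $\ey(P\bpsi)$ has mean zero.
\end{proof}

The chemistry is controlled by one linear estimate. To include the limit problem we allow $\ve=0$ and set $\Omega_M^0=\Omega$. For a fixed $j$ let $(D^\ve,\kappa_\ve)=(D_j,1)$ if $\ve>0$, and $(D^0,\kappa_0)=(\cD_j,\theta_M^{-1})$. Consider
\begin{equation}\label{heat}
\la\partial_tw,\varphi\ra+\la D^\ve\nabla w,\nabla\varphi\ra_{\OM}=\la f,\varphi\ra_{\OM}+\kappa_\ve\la g,\varphi\ra_\Sigma\quad\text{for all }\varphi\in\cV(\OM),\qquad w(0)=w_0.
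\end{equation}
For square integrable data this has a unique solution in $L^2(0,T;\cV(\OM))\cap H^1(0,T;\cV(\OM)')$ by Lions' theorem \cite[Ch.~III]{Sh}. Testing with $w$ and using \eqref{sob} bounds its norm in that space by $C$ times the $L^2$ norms of the data. For $\lambda\ge1$ put $\|v\|_\lambda=\|e^{-\lambda t}v\|_{L^\infty}$.

\begin{lemma}\label{l:barrier}
Let $\ve\ge0$ and let $w_0,f,g$ be bounded. Then, with $C$ independent of $\lambda\ge1$,
\[
w\le\|w_0\|_{L^\infty}+C\lambda^{-1/4}e^{\lambda t}\max\{\|f^+\|_\lambda,\|g^+\|_\lambda\}\qquad\text{a.e.\ in }\OMT\text{ and on }\Sigma_T .
\]
\end{lemma}

\begin{proof}
Let $\phi\in\cV(\OM)$ solve
\[
\lambda\la\phi,\varphi\ra_{\OM}+\la D^\ve\nabla\phi,\nabla\varphi\ra_{\OM}=\la1,\varphi\ra_{\OM}+\kappa_\ve\la1,\varphi\ra_\Sigma\qquad\text{for all }\varphi\in\cV(\OM).
\]
The test functions $\min(\phi,0)$ and $1$ give $\phi\ge0$ and $\int\phi\le C/\lambda$. For $k\ge0$ let $\varphi=(\phi-k)^+$, $a(k)=|\{\phi>k\}|$ and $m(k)=\int\varphi$. By \eqref{sob},
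\[
\|\varphi\|_{H^1}^2\le C\|\varphi\|_{W^{1,1}}\le Ca^{1/2}\|\varphi\|_{H^1},\qquad\text{so}\qquad m\le a^{5/6}\|\varphi\|_{L^6}\le Ca^{4/3}.
\]
The function $m$ is Lipschitz with $m'=-a$, so $(m^{1/4})'\le-1/C$ a.e.\ where $m>0$. Thus $m(k)=0$ for $k\ge Cm(0)^{1/4}$, which means $\phi\le C\lambda^{-1/4}$.

Let $\mu$ be the maximum in the statement. The function $\bar w=\|w_0\|_{L^\infty}+\mu e^{\lambda t}\phi$ solves \eqref{heat} with both sources equal to $\mu e^{\lambda t}$, and $\bar w(0)\ge w_0$. Testing the equation for $w-\bar w$ with $(w-\bar w)^+$ gives $w\le\bar w$. The bound passes to the trace.
\end{proof}

We now remove the degeneracy. Let $X$ be a measure space and $M\subset X$ a measurable subset. In the next lemma $\chi$ is the indicator function of $M$, the tensors are given by \eqref{tensors}, and norms without a subscript are those of $L^2(X;\Sym)$. Let $H\subset L^2(X;\Sym)$ be a closed subspace with the extension property
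\begin{equation}\label{E}
\text{for each }z\in H\text{ there is }\bar z\in H\text{ with }\chi\bar z=\chi z\text{ and }\|\bar z\|\le C_0\|\chi z\|.
\end{equation}
We decompose $H=H_F\oplus H_M$, where
\[
H_F=\{\zeta\in H:\chi\zeta=0\},\qquad H_M=\{z\in H:\la\E_Fz,\zeta\ra_X=0\text{ for all }\zeta\in H_F\}.
\]
This decomposition depends neither on time nor on $b$. Let $\cB_L(M)$ be the set of $b\in C([0,T];L^\infty(M))$ with $0\le b\le L$.

\begin{lemma}\label{l:ode}
Let $b\in\cB_L(M)$, $z_0\in H$ and $l\in L^2(0,T;H')$, with $l|_{H_F}\in H^1(0,T;H_F')$. There is exactly one $z\in L^2(0,T;H)$ with $\chi z\in H^1(0,T;L^2(X;\Sym))$ such that
\begin{equation}\label{abstract}
\la\E(b)z+\V(b)\partial_t(\chi z),\zeta\ra_X=l(t)\zeta\quad\text{for all }\zeta\in H\text{ and a.e.\ }t,\qquad(\chi z)(0)=\chi z_0 .
\end{equation}
It takes values in $H_M$ if $l|_{H_F}=0$. If $\tilde z$ is the solution for $\tilde b\in\cB_L(M)$ and the same $z_0,l$, then
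\begin{equation}\label{odeest}
\|z\|_{H^1(0,T;H)}\le C_L,\qquad\|z(t)-\tilde z(t)\|\le C_L\sup_{s\le t}\|b(s)-\tilde b(s)\|_{L^\infty(M)} .
\end{equation}
Here $C_L$ depends only on $L$, $T$, $C_0$, the tensors, and bounds for the norms of $z_0$, $l$ and $l|_{H_F}$.
\end{lemma}

\begin{proof}
If $z\in H_M$, then $\bar z-z\in H_F$, so $\omega\|z\|^2\le\la\E_Fz,z\ra_X=\la\E_Fz,\bar z\ra_X$. Therefore
\begin{equation}\label{coercive}
\|z\|\le C\|\chi z\|\qquad\text{for all }z\in H_M.
\end{equation}
Let $V(t),E(t):H_M\to H_M'$ be the operators of the forms $\la\V(b(t))\,\cdot,\cdot\ra_X$ and $\la\E(b(t))\,\cdot,\cdot\ra_X$. By \eqref{coercive}, $V(t)$ is coercive. Thus $E$, $V$ and $V^{-1}$ are bounded by $C_L$ and norm continuous in $t$.

Write $z=z_F+z_M$. Since $\chi z=\chi z_M$, inequality \eqref{coercive} shows that the regularity and the initial value required of $\chi z$ amount to $z_M\in H^1(0,T;H_M)$ and $z_M(0)=(z_0)_M$. Elements of $H_F$ vanish on $M$, and $\E(b)=\E_F$ off $M$. Testing with $H_F$ and with $H_M$ therefore splits \eqref{abstract} into the independent equations
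\begin{equation}\label{split}
\la\E_Fz_F,\zeta\ra_X=l(t)\zeta\quad(\zeta\in H_F),\qquad\qquad\partial_tz_M=V^{-1}\big(l|_{H_M}-Ez_M\big).
\end{equation}
The first determines $z_F\in H^1(0,T;H_F)$ by the Riesz theorem, independently of $b$. The second is a linear ordinary differential equation with bounded operators. This gives existence, uniqueness and the first estimate. The difference $d=z-\tilde z$ lies in $H_M$ and solves
\[
V\partial_td+Ed=(\tilde V-V)\partial_t\tilde z_M+(\tilde E-E)\tilde z_M,\qquad d(0)=0 .
\]
Gronwall's inequality and the first estimate give the second.
\end{proof}

Take $X=\Omega$, $M=\OM$, $H=\be(\cW)$, $z_0=\be(\bu_0)$ and $l(t)\be(\bpsi)=\ell(t)\bpsi$. Property \eqref{E} holds uniformly in $\ve$ by \eqref{korn}, because $P^\ve\bu$ differs from an element of $\cW$ by a rigid motion. So for each $b\in\cB_L(\OM)$, equation \eqref{weakmech} with its initial condition has a unique solution $\bu^\ve[b]$. Let $N^\ve[b]$ be the corresponding function \eqref{N}. By \eqref{odeest},
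\begin{equation}\label{M}
\begin{gathered}
\|\bu^\ve[b]\|_{H^1(0,T;\cW)}\le C_L,\qquad0\le N^\ve[b]\le C_L,\\
\big|N^\ve[b]-N^\ve[\tilde b]\big|(t,x)\le C_L\sup_{s\le t}\|b(s)-\tilde b(s)\|_{L^\infty(\OM)}\qquad\text{on }[0,T]\times\overline\Omega .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
{\it Step 1: a uniform contraction.} We take the source terms as unknowns. Let
\[
S=(f,g,r)\in\cX^\ve=L^\infty(\OMT)^4\times L^\infty(\Sigma_T)^4\times L^\infty(\OMT).
\]
Let $c_j$ solve \eqref{heat} with data $f_j,g_j,c_{0,j}$, and let $b=b_0+\int_0^tr\,ds$. For $L>0$ let $\pi(s)=\min(s^+,L)$, applied componentwise, and define
\[
\Phi_L^\ve(S)=\big(F(\pi\bc,\pi b,N),\ J(\pi\bc,N),\ R_b(\pi\bn,\pi b,N)\big),\qquad N=N^\ve[\pi b].
\]
By \eqref{M} all arguments stay in a bounded set depending only on $L$. Hence $\|\Phi_L^\ve(S)\|_{L^\infty}\le C_L$. For two sources $S,\tilde S$, Lemma~\ref{l:barrier} applied to $\pm(c_j-\tilde c_j)$ and \eqref{M} give, in the bulk and on $\Sigma_T$,
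\[
\|\bc-\tilde\bc\|_\lambda\le C\lambda^{-1/4}\|S-\tilde S\|_\lambda,\qquad\|N-\tilde N\|_\lambda\le C_L\|b-\tilde b\|_\lambda ,
\]
while $\|b-\tilde b\|_\lambda\le\lambda^{-1}\|S-\tilde S\|_\lambda$. Consequently, for some $\lambda$ that depends on $L$ but not on $\ve$,
\begin{equation}\label{contraction}
\|\Phi_L^\ve(S)-\Phi_L^\ve(\tilde S)\|_\lambda\le\tfrac12\|S-\tilde S\|_\lambda .
\end{equation}
Thus $\Phi_L^\ve$ has exactly one fixed point.

{\it Step 2: bounds independent of $L$.} Consider the fixed point. By Assumption~\ref{ass}.3 we have $f_j,g_j\ge0$ where $c_j<0$, and testing with $\min(c_j,0)$ gives $c_j\ge0$. Similarly $\partial_tb\ge0$ where $b<0$, so $0\le b\le B:=\|b_0\|_{L^\infty}+\beta T$. Then $\pi b\in\cB_B(\OM)$, and \eqref{M} bounds $N$ independently of $L$.

Now take $I=\{1\}$, $\{2\}$, $\{3,4\}$ in this order. At each stage, Assumption~\ref{ass}.4 and the bounds already obtained give $f_j,g_j\le C(1+\sum_{i\in I}c_i)$ for $j\in I$, with $C$ independent of $L$. By Lemma~\ref{l:barrier} the $c_j$ are bounded, and for every $\lambda'\ge1$
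\[
\sum_{j\in I}\|c_j\|_{\lambda'}\le C+C(\lambda')^{-1/4}\Big(1+\sum_{j\in I}\|c_j\|_{\lambda'}\Big).
\]
For large $\lambda'$ the last sum is absorbed. Hence $0\le c_j,b\le L_0$, with $L_0$ independent of $L$ and $\ve$.

{\it Step 3: removal of the truncation.} For $L=L_0$ the truncation is inactive at the fixed point, which therefore gives a weak solution with the stated bounds. Conversely, any weak solution has $N\in L^2(0,T;C(\overline\Omega))$ and $|\partial_tb|\le C(1+N)$, where $C$ may depend on the solution. So $b\in\cB_L(\OM)$ and $0\le c_j\le L$ for some $L$, and then $\bu=\bu^\ve[b]$. The source terms of this solution form the fixed point of $\Phi_L^\ve$. By Step 2 they also form the fixed point of $\Phi_{L_0}^\ve$, which proves uniqueness.
\end{proof}

\section{Derivation of the macroscopic equations: proof of Theorem~\ref{t:main}}\label{s:hom}

We first show that \eqref{macromech} is another instance of Lemma~\ref{l:ode}. Let
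\[
H^\#=\ey\big(H^1_{\rm per}(\hat Y)^3\big)\subset L^2(\hat Y;\Sym),\qquad H^0=\be(\cW)\oplus L^2(\Omega;H^\#)\subset L^2(\Omega\times\hat Y;\Sym).
\]
Elements of $H^\#$ have mean zero, so the sum is orthogonal. Both spaces are closed by Korn's inequality. By \eqref{korncell} they satisfy \eqref{E}, with $M=\hat Y_M$ and $M=\Omega\times\hat Y_M$ respectively.

\begin{lemma}\label{l:cell}
Let $b\in C([0,T];[0,L])$. The problems \eqref{cells} have solutions with uniquely determined strains. The tensors \eqref{coeffs} are bounded by $C_L$ and depend continuously on $b$. For $A\in H^1(0,T;\Sym)$ there is exactly one $q\in H^1(0,T;H^\#)$ with
\begin{equation}\label{cellq}
\la\E(b)(A+q)+\V(b)\partial_t(A+q),\zeta\ra_{\hat Y}=0\quad\text{for all }\zeta\in H^\#,\qquad\chi q(0)=0 .
\end{equation}
It depends continuously on $(b,A)$, obeys $\|q\|_{H^1}\le C_L\|A\|_{H^1}$, and satisfies
\begin{equation}\label{stress}
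\begin{aligned}
\int_{\hat Y}\E(b)(A+q)\,dy&=\widetilde\E_{\rm hom}A+\int_0^t\widetilde\K(t-s,s)A'(s)\,ds,\\
\int_{\hat Y}\big[\E(b)(A+q)+\V(b)\partial_t(A+q)\big]dy&=\E_{\rm hom}A+\V_{\rm hom}A'+\int_0^t\K(t-s,s)A'(s)\,ds .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Problem \eqref{cellq} is \eqref{abstract} in $H^\#$ with $l\zeta=-\la\E(b)A+\V(b)A',\zeta\ra_{\hat Y}$. On $H_F^\#$ this load equals $-\E_FA\cdot\int_{\hat Y}\zeta\,dy=0$. By \eqref{split}, the problem is therefore the equation
\[
q'=\Lambda q+\Lambda_0A+\Lambda_1A',\qquad q(0)=0,
\]
in $H_M^\#$, where $\Lambda=-V^{-1}E$, $\Lambda_0A=-V^{-1}\la\E(b)A,\cdot\ra_{\hat Y}$ and $\Lambda_1A=-V^{-1}\la\V(b)A,\cdot\ra_{\hat Y}$. These operators are Lipschitz functions of the number $b(t)\in[0,L]$. Let $U(t,s)$ be the propagator of $q'=\Lambda q$, and let $W$ solve $W'=\Lambda W+\Lambda_0$, $W(0)=0$. For a constant matrix $A$,
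\[
\ey(\bw^A)=WA,\qquad\ey(\bet^A)=\Lambda_1A\ \text{ in }\hat Y_M,\qquad\ey(\bv^A(t-s,s))=U(t,s)\big(\Lambda_1(s)-W(s)\big)A .
\]
Indeed, $\la\V(b)(A+\Lambda_1A),\zeta\ra_{\hat Y}$ vanishes on $H_M^\#$ by definition and on $H_F^\#$ trivially. This gives the second identity, the strain being unique because $\V_M\ge\omega$. The other two follow from Lemma~\ref{l:ode} and \eqref{split}. The bounds and the continuous dependence now follow from Gronwall's inequality.

For a time-dependent $A$ we have $(q-WA)'=\Lambda(q-WA)+(\Lambda_1-W)A'$. Variation of constants gives
\begin{align*}
q&=WA+\int_0^tU(t,s)\big(\Lambda_1(s)-W(s)\big)A'(s)\,ds,\\
q'&=W'A+\Lambda_1A'+\int_0^t\partial_tU(t,s)\big(\Lambda_1(s)-W(s)\big)A'(s)\,ds .
\end{align*}
Inserting these into the left-hand sides of \eqref{stress} and using \eqref{coeffs} yields the right-hand sides.
\end{proof}

In particular, the tensors \eqref{coeffs} are bounded and measurable in $x$ whenever $b$ is bounded, nonnegative, measurable in $x$ and continuous in $t$.

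\begin{lemma}\label{l:macro}
Let $b\in\cB_L(\Omega)$. Let $z$ solve \eqref{abstract} in $H^0$ with $z_0=\be(\bu_0)$ and $l(t)(\be(\bpsi)+\zeta)=\ell(t)\bpsi$ for $\bpsi\in\cW$, $\zeta\in L^2(\Omega;H^\#)$. Then \eqref{macromech} has exactly one weak solution $\bu^0[b]$, and $\be(\bu^0[b])=\int_{\hat Y}z\,dy$. The corresponding function \eqref{macroN} is $N^0[b]=\cM(\int_{\hat Y}\E(b)z\,dy)$, and \eqref{M} holds for $\ve=0$.
\end{lemma}

\begin{proof}
Consider any $z=\be(\bu)+q$ in $H^1(0,T;H^0)$. By \eqref{korncell}, the condition $\chi z(0)=\chi\be(\bu_0)$ means that $\bu(0)=\bu_0$ and $\chi q(0)=0$. Equation \eqref{abstract} for $\zeta\in L^2(\Omega;H^\#)$ then says that, for a.e.\ $x$, the function $q(\cdot,x)$ solves \eqref{cellq} with $A=\be(\bu)(\cdot,x)$. By Lemma~\ref{l:cell}, each $\bu\in H^1(0,T;\cW)$ has exactly one such $q\in H^1(0,T;L^2(\Omega;H^\#))$. For this $q$, identity \eqref{stress} turns \eqref{abstract} for $\zeta=\be(\bpsi)$ into $\la\sigma,\be(\bpsi)\ra_\Omega=\ell(t)\bpsi$, and gives $\widetilde\sigma=\int_{\hat Y}\E(b)z\,dy$. The two problems are thus equivalent, and Lemma~\ref{l:ode} gives all the assertions.
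\end{proof}

Next we homogenize the two linear problems. A bounded sequence in $L^2(\Omega_T)$ converges two-scale, written $a^\ve\ts a$, if $\int_{\Omega_T}a^\ve\varphi(t,x,\hat x/\ve)\to\int_{\Omega_T\times\hat Y}a\varphi$ for all smooth $\varphi$ that are $\hat Y$-periodic in $y$. In that case $a^\ve\rightharpoonup\int_{\hat Y}a\,dy$ in $L^2$. We use two standard facts, with or without the parameter $t$.
\begin{itemize}
\item[(a)] If $v^\ve\rightharpoonup v$ in $L^2(0,T;H^1(\Omega))$, then $v^\ve\ts v$, and along a subsequence $\nabla v^\ve\ts\nabla v+\hat\nabla_y\hat v$ for some $\hat v\in L^2(\Omega_T;H^1_{\rm per}(\hat Y))$.
\item[(b)] If $a^\ve\ts a$, the functions $m^\ve,m$ are uniformly bounded, and $\|m^\ve-m\|_{L^2(\OMT)}\to0$, then $\chi^\ve m^\ve a^\ve\ts\chi ma$.
\end{itemize}
Fact (a) is the compactness theorem of \cite{Ng} and \cite[Prop.~1.14]{Al}, averaged over $y_3$. For (b), note that $\chi^\ve=\chi(\hat x/\ve)$ outside a set of measure $O(\ve)$, so $\chi^\ve m^\ve-\chi(\hat x/\ve)m\to0$ in $L^2$. It remains to approximate first $m$ and then $\chi$ in $L^2$ by smooth functions.

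\begin{lemma}\label{l:limmech}
Let $b^\ve\in\cB_L(\OM)$ and $b\in\cB_L(\Omega)$ satisfy $\sup_t\|b^\ve(t)-b(t)\|_{L^2(\OM)}\to0$. Then $\bu^\ve[b^\ve]\rightharpoonup\bu^0[b]$ in $H^1(0,T;\cW)$, and $N^\ve[b^\ve]\to N^0[b]$ pointwise and boundedly on $[0,T]\times\overline\Omega$.
\end{lemma}

\begin{proof}
Put $\bu^\ve=\bu^\ve[b^\ve]$ and $z^\ve=\be(\bu^\ve)$. By \eqref{M} we can apply (a) to $\bu^\ve(0)$ and to $\partial_t\bu^\ve$. Along a subsequence this gives $z\in H^1(0,T;H^0)$ with $z^\ve(0)\ts z(0)$ and $\partial_tz^\ve\ts\partial_tz$. Integration in time yields $z^\ve(t)\ts z(t)$ for every $t$. By (b),
\[
\chi z(0)=\chi\be(\bu_0),\qquad\E^\ve(b^\ve(t))z^\ve(t)\ts\E(b(t))z(t)\ \text{ for every }t,\qquad\sigma^\ve\ts\E(b)z+\V(b)\partial_tz .
\]
Let $\bpsi\in\cW$ and $\hat\bpsi\in C_0^\infty(\Omega;C^\infty_{\rm per}(\hat Y))^3$. After subtraction of its mean, which is $O(\ve)$, the field $\bpsi+\ve\hat\bpsi(x,\hat x/\ve)$ lies in $\cW$. Its strain is $\be(\bpsi)+\ey(\hat\bpsi)(x,\hat x/\ve)+O(\ve)$. Insert it in \eqref{weakmech}, integrate against a smooth function of $t$, and let $\ve\to0$. We obtain \eqref{abstract} for $\zeta=\be(\bpsi)+\ey(\hat\bpsi)$, and these $\zeta$ are dense in $H^0$. So $z$ is the function in Lemma~\ref{l:macro}, and no subsequence is needed. Averaging over $y$ gives the weak limits of $z^\ve$ and of $\E^\ve(b^\ve(t))z^\ve(t)$, and hence both claims.
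\end{proof}

The corresponding result for diffusion is classical, and we include its short proof.

\begin{lemma}\label{l:limheat}
For $\ve\ge0$ let $w^\ve$ solve \eqref{heat} with data $f^\ve,g^\ve,w_0$, where $\|f^\ve-f^0\|_{L^2(\OMT)}+\|g^\ve-g^0\|_{L^2(\Sigma_T)}\to0$. Then $P^\ve w^\ve\to w^0$ weakly in $L^2(0,T;\cV(\Omega))$ and strongly in $L^2(\Omega_T)$ and $L^2(\Sigma_T)$.
\end{lemma}

\begin{proof}
We write $w^\ve$ for $P^\ve w^\ve$. By the energy estimate, \eqref{sob} and (a), along a subsequence $w^\ve\rightharpoonup w$ in $L^2(0,T;\cV(\Omega))$ and $\nabla w^\ve\ts\nabla w+\hat\nabla_y\hat w$. Test \eqref{heat} with $\ve\hat\varphi(t,x,\hat x/\ve)$, where $\hat\varphi\in C_0^\infty(\Omega_T;C^\infty_{\rm per}(\hat Y))$, moving the time derivative onto the test function. The limit is
\[
\la D_j(\nabla w+\hat\nabla_y\hat w),\hat\nabla_y\hat\varphi\ra_{\Omega_T\times\hat Y_M}=0,
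\]
which is the cell problem for $\rho_j^\xi$ with $\xi=\nabla w$. Hence $\chi^\ve D_j\nabla w^\ve\rightharpoonup\theta_M\cD_j\nabla w$. Also $\chi^\ve w^\ve\rightharpoonup\theta_Mw$, $\chi^\ve f^\ve\rightharpoonup\theta_Mf^0$ and $\chi^\ve w_0\rightharpoonup\theta_Mw_0$. Testing with $\varphi\in C^1([0,T];\cV(\Omega))$, $\varphi(T)=0$, and dividing the limit by $\theta_M$ shows that $w$ solves \eqref{heat} for $\ve=0$. So $w=w^0$ and the whole family converges weakly.

By \eqref{heat}, $\chi^\ve w^\ve$ is bounded in $L^2(\Omega_T)\cap H^1(0,T;\cV(\Omega)')$. This space embeds compactly in $L^2(0,T;\cV(\Omega)')$ by the Aubin--Lions lemma \cite[Ch.~III]{Sh}. Since $w^\ve-w\rightharpoonup0$ in $L^2(0,T;\cV(\Omega))$ and $\chi^\ve(w^\ve-w)\rightharpoonup0$ in $L^2(\Omega_T)$, it follows that
\[
\|w^\ve-w\|_{L^2(\OMT)}^2=\la\chi^\ve w^\ve,w^\ve-w\ra_{\Omega_T}-\la w,\chi^\ve(w^\ve-w)\ra_{\Omega_T}\to0 .
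\]
To conclude, apply to $v=w^\ve-w$ the cellwise Poincar\'e inequality $\|v\|_{L^2(\Omega)}\le C\|v\|_{L^2(\OM)}+C\ve\|\nabla v\|_{L^2(\Omega)}$ and the trace inequality $\|v\|_{L^2(\Sigma)}^2\le C\|v\|_{L^2(\Omega)}\|v\|_{H^1(\Omega)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The proof of Theorem~\ref{t:exist} used only Lemma~\ref{l:barrier}, the unique solvability of the mechanical problem for given $b$, and \eqref{M}. By Lemma~\ref{l:macro} it applies to $\ve=0$ as well, so \eqref{macrochem}--\eqref{macroN} has exactly one weak solution. Choose $L_0$ and then $\lambda$ common to all $\ve\ge0$, and write $\Phi^\ve=\Phi^\ve_{L_0}$. Its fixed point $S_*^\ve$ consists of the source terms of the solution.

Let $|\cdot|_\ve$ be the norm of $L^2(\OMT)^4\times L^2(\Sigma_T)^4\times L^2(\OMT)$. Suppose that $S^\ve\in\cX^\ve$ and $S^0\in\cX^0$ satisfy $|S^\ve-S^0|_\ve\to0$. The associated densities $\bc^\ve$ then converge in the bulk and on $\Sigma_T$ by Lemma~\ref{l:limheat}. The functions $b^\ve=b_0+\int_0^tr^\ve ds$ satisfy $\sup_t\|b^\ve-b^0\|_{L^2(\OM)}\to0$. By Lemma~\ref{l:limmech} and dominated convergence, $N^\ve[\pi b^\ve]\to N^0[\pi b^0]$ in $L^2(\Omega_T)$ and in $L^2(\Sigma_T)$. The nonlinearities are Lipschitz on the bounded range of their arguments, so
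\begin{equation}\label{consistent}
|S^\ve-S^0|_\ve\to0\qquad\text{implies}\qquad|\Phi^\ve(S^\ve)-\Phi^0(S^0)|_\ve\to0 .
\end{equation}

Now consider the Picard iterates $S_0^\ve=0$, $S_{k+1}^\ve=\Phi^\ve(S_k^\ve)$. By \eqref{consistent} and induction, $|S_k^\ve-S_k^0|_\ve\to0$ for each $k$. By \eqref{contraction}, $\|S_*^\ve-S_k^\ve\|_\lambda\le2^{-k}\|S_*^\ve\|_\lambda\le C2^{-k}$ for all $\ve\ge0$. Hence
\[
\limsup_{\ve\to0}|S_*^\ve-S_*^0|_\ve\le C2^{-k}\qquad\text{for every }k,
\]
that is, $|S_*^\ve-S_*^0|_\ve\to0$. We may thus take $S^\ve=S_*^\ve$ in the preceding paragraph. The truncation is inactive at the fixed points, so the formula for $b^\ve$ and Lemmas~\ref{l:limmech} and~\ref{l:limheat} give all the convergences in the theorem.
\end{proof}

\end{document}
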